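\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}[1]{[\![#1]\!]}
\DeclareMathOperator{\Var}{Var}

\title{A necessary and sufficient condition for Gaussian fluctuations\\ of neutral genetic diversity in a spatial continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
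We study the spatial $\Lambda$-Fleming-Viot process with mutations, with an arbitrary distribution of impacts and radii. We prove that local allele frequencies are asymptotically Gaussian if and only if the probability of identity tends to zero and the reproduction events satisfy a Lindeberg condition. Nothing is assumed about the impacts, the tails of the radii, the mutation rate, the time or the dimension, beyond the condition which ensures that the process exists. More generally, we approximate the fluctuations by a linear equation driven by a Poisson noise. For fixed and power-law radii we deduce the limiting equation for every exponent, every dimension and every impact, whenever the law of large numbers holds. The noise can be Gaussian, Poissonian or stable. In the plane, we obtain the Wright-Mal\'ecot formula with its logarithmic term, uniformly in the neighbourhood size.
\end{abstract}

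\section*{Introduction}

\paragraph*{Isolation by distance}
The probability that two individuals carry the same neutral allele decreases with their separation $x$. In the plane and under local dispersal, the Wright-Mal\'ecot formula approximates it by
\[
\frac{K_0(\sqrt{2\mu}\,x/\sigma)}{\mathcal N+\log(\sigma/(\kappa\sqrt{2\mu}))},
\]
where $\mu$ is the mutation rate, $\sigma^2$ the dispersal rate, $\mathcal N$ the neighbourhood size, $\kappa$ a local scale and $K_0$ a Bessel function \cite{BDE}. The logarithm accounts for the relatedness of close neighbours.

\paragraph*{Central limit theorems in a spatial continuum}
In the spatial $\Lambda$-Fleming-Viot process (SLFV) of Barton, Etheridge and V\'eber \cite{BEV}, each reproduction event replaces a fraction $u$ of the population of a ball by the offspring of one parent. The fraction $u$ is called the impact. Building on \cite{FP}, Forien \cite{F} proved functional central limit theorems for this process, and deduced formulas for the probability of identity. He treated a fixed radius, and radii with density $r^{-1-d-\alpha}$ for $\alpha<d\wedge2$. Forien and Wiederhold \cite{FW} extended this to two families of power laws in which the parent and the offspring lie in balls of different radii (see also \cite{SW} for the probability of identity under power-law dispersal). In \cite{FP,F,FW} the impact tends to zero and the limit is Gaussian.

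\paragraph*{Local relatedness}
An event has no effect where the parent and the individuals it replaces already have the same type. The noise therefore depends on the diversity at the scale of single events, which the law of large numbers does not control. The same difficulty arises for the Gaussian limits of the voter model in dimension $d\ge3$ \cite{BG,PS,Z}, and for its convergence to super-Brownian motion \cite{CDP}. There, local diversity is replaced by a probability of non-coalescence. For a rare allele in the SLFV, superprocess limits were obtained by Chetwynd-Diggle and Etheridge \cite{CDE} with vanishing impact, and by Cox and Perkins \cite{CP} with fixed impact and fixed radius. These arguments use estimates on the particular random walks involved.

\paragraph*{A necessary and sufficient condition}
We show that no such estimate is needed for the central limit theorem. The expected future quadratic variation is a Lipschitz function of the present state, and its Lipschitz constant is controlled by the probability of identity. Hence the quadratic variation is concentrated as soon as that probability is small. This yields a Lindeberg-Feller theorem for arbitrary sequences of SLFV processes, including all the models of \cite{FW}. The same argument gives a linear approximation which remains valid when the Lindeberg condition fails.

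\paragraph*{Power laws and the Wright-Mal\'ecot formula}
We then return to the models of \cite{F}, with any $\alpha>0$ and any sequence of impacts. For $\alpha\ge d$ the noise is white, and we compute its intensity. In the plane this shows that the fixed radius theorem of \cite{F} needs an additional condition, and it gives the correct statement without that condition. For $2\le\alpha<d$ we find three regimes, as in the random balls model of \cite{KLNS}. In particular, a fixed impact leads to a stable noise of index $1+\alpha/d$. This can be compared with the stable branching found for rare alleles in \cite{CDE}.

\medskip
Section~\ref{sec:model} defines the model and Section~\ref{sec:results} contains the statements. The general theorems are proved in Section~\ref{sec:proof}, and the explicit limits in Section~\ref{sec:explicit}. The Appendix states the standard results that we use.

\section{Definition of the model}\label{sec:model}

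\subsection{State space and test functions}

A state is a measurable map $\rho$ from $\R^d$ to the probability measures on the type space $[0,1]$, defined up to a null set. We write $\la\rho,\phi\ra=\iint\phi(x,k)\rho(x,dk)dx$ and $\lambda(x,dk)=dk$. Set
\[
\|\phi\|_*=\int_{\R^d}\sup\{|\phi(y,k)|:|y-x|\le3,\ k\in[0,1]\}\,dx .
\]
A \emph{test function} is a measurable real function $\phi(x,k)$, of class $C^1$ in $x$, with $\|\phi\|_*+\|\nabla\phi\|_*<\infty$, which is \emph{centred}: $\int_0^1\phi(x,k)dk=0$ for all $x$. Centring does not change $\la\rho-\rho',\phi\ra$.

Let $V_r$ be the volume of $B(0,r)$ and let $b_r=V_r^{-1}\1_{B(0,r)}$. Convolutions act on the space variable.

\subsection{The SLFV and its lineages}

An event is described by $w=(u,r,r')\in(0,1]\times(0,\infty)^2$. Let $\mu\ge0$, and let $\nu$ be a non-zero measure such that
\begin{equation}\label{eq:exist}
\int uV_r\,\nu(dw)<\infty .
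\end{equation}

\begin{definition}[The SLFV with mutations \cite{VW,F,FW}]
Let $\Pi$ be a Poisson measure with intensity $dt\,dz\,\nu(dw)$. At a point $(t,z,w)$ of $\Pi$, a location $y$ is drawn uniformly from $B(z,r')$ and a type $k_0$ is drawn from $\rho_{t-}(y)$. Then $\rho_t(x)=(1-u)\rho_{t-}(x)+u\delta_{k_0}$ for $x\in B(z,r)$. In addition, mutations produce the drift $\mu(\lambda-\rho_t)$.
\end{definition}

The model of \cite{F} has $r'=r$ and constant $u$. Existence and uniqueness under \eqref{eq:exist} are proved in \cite[Theorem 2.2]{FW}. Initial states are deterministic.

As in \cite{VW}, we realise $\rho$ as an adapted function of a marked Poisson measure, still denoted by $\Pi$. The marks of a point are $y$ and an independent uniform variable. The measure $\rho_{t-}(y)$ is a mixture of the parental types of earlier events covering $y$, of $dk$ and of $\rho_0(y)$, with weights determined by the unmarked points. The uniform mark selects a component and, in the last two cases, a type. Following these selections into the past gives a random walk with the finite jump rate \eqref{eq:exist}, so all parental types are determined.

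We use the usual duality \cite{BEV,VW,FW}. The joint law of types sampled from $\rho_t$ at (almost all) locations $x_1,\dots,x_n$ is obtained by running lineages backwards from these locations for a time $t$. At an event, each lineage in $B(z,r)$ is marked independently with probability $u$, and the marked lineages merge and jump to $y$. Mutations fall on lineages at rate $\mu$ and carry independent uniform types. A sample takes the type of the first mutation on its lineage or, if there is none, the type of its ancestor, drawn from $\rho_0$. The construction and the duality apply equally to other compact type spaces and other laws for the mutant type.

Each lineage is a symmetric random walk with generator
\[
\mathcal Lg=\int uV_r\,(b_r*b_{r'}*g-g)\,\nu(dw),
\]
and we set $P_t=e^{t(\mathcal L-\mu)}$. Write $i\sim_tj$ if lineages $i$ and $j$ merge by time $t$, before either is hit by a mutation. This equivalence relation increases with $t$. If $\rho_0=\lambda$, its classes carry independent uniform types. In that case $\rho_t$ converges in law as $t\to\infty$ to an equilibrium $\rho_\infty$.

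Let $h_t(x)$ be the probability that $1\sim_t2$ for lineages started at separation $x$, and set
\[
I_t(g)=\iint g(x)g(x')h_t(x-x')\,dx\,dx',\qquad t\in[0,\infty].
\]
For a probability density $g$, this is the \emph{probability of identity} of two individuals sampled according to $g$.

Finally, given $w$, start three lineages $0,1,2$ from independent points $\zeta_0,\zeta_1,\zeta_2$ with densities $b_{r'},b_r,b_r$. They represent the parent and two replaced individuals. With $\mathcal N_t=\{0\not\sim_t1,\ 0\not\sim_t2\}$, define
\begin{equation}\label{eq:theta}
\vartheta_t=1-\1_{0\sim_t1}-\1_{0\sim_t2}+\1_{1\sim_t2}=\1_{\mathcal N_t}(1+\1_{1\sim_t2}),\qquad \theta_t(w)=\E[\vartheta_t].
\end{equation}
When $r'=r$, the number $\theta_t(w)=1-I_t(b_r)$ is the expected heterozygosity in a ball of radius $r$.

\section{Main results}\label{sec:results}

Throughout, $\varphi$ is a fixed smooth and compactly supported probability density on $\R^d$, and $f(x)=e^{ix}-1-ix$.

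\subsection{The central limit theorem for arbitrary reproduction events}

Consider any sequence of processes $\rho^N$ with parameters $(\nu_N,\mu_N)$, and any times $t_N\in(0,\infty]$. Set
\[
\varepsilon_N=I^N_{t_N}(\varphi),\qquad m^N_s(z,w)=u\int_{B(z,r)}P^N_s\varphi(x)\,dx .
\]
Thus $m^N_s$ is the probability that an individual sampled according to $\varphi$ inherits its type through a given event of age $s$. For $\eta>0$, let
\[
L_N(\eta)=\frac1{\varepsilon_N}\int_0^{t_N}ds\int\nu_N(dw)\int_{\R^d}dz\ (m^N_s)^2\,\1_{\{m^N_s\ge\eta\sqrt{\varepsilon_N}\}} .
\]

\begin{theorem}[Lindeberg-Feller theorem for the SLFV]\label{thm:LF}
Let $\sigma:[0,1]\to\R$ be bounded and measurable, with $\int\sigma=0$ and $\int\sigma^2=1$. The following are equivalent.
\begin{enumerate}
\item[(i)] For $\rho^N_0=\lambda$, the variable $\varepsilon_N^{-1/2}\la\rho^N_{t_N},\varphi\otimes\sigma\ra$ converges in law to a standard Gaussian variable.
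\item[(ii)] $\varepsilon_N\to0$, and $L_N(\eta)\to0$ for every $\eta>0$.
\end{enumerate}
In that case the whole field is asymptotically Gaussian, from any initial states. More precisely, for any $\rho_0^N$, any test functions $\phi_1,\dots,\phi_p$ and any finite times $t_{j,N}\le t_N$,
\[
X_N=\varepsilon_N^{-1/2}\sum_{j=1}^p\la\rho^N_{t_{j,N}}-\E\rho^N_{t_{j,N}},\phi_j\ra
\]
has bounded variance, and $\E e^{iX_N}-e^{-\Var(X_N)/2}\to0$.
\end{theorem}

Without the Lindeberg condition, the fluctuations are still described by a linear equation. Take a Poisson measure with intensity $\theta_s(w)\,ds\,dz\,\nu(dw)\,dk$ and, summing over its points, set
\[
\la Y_t,\phi\ra=\sum_{s\le t}u\int_{B(z,r)}P_{t-s}\phi(x,k)\,dx
\]
for test functions $\phi$. The sum converges absolutely by \eqref{eq:exist}. The process $Y$ has drift $(\mathcal L-\mu)Y$ and jumps $u\1_{B(z,r)}(\delta_k-\lambda)$.

Let $a\in(0,1]$ be the scale of the fluctuations. Call an event \emph{small} if $r^d\le a^{3/2}$, and \emph{large} otherwise. Let $\hat\theta_t(w)$ equal $\theta_t(w)$ for small events and $1$ for large ones. Set $q_s(w)=u^2V_r^2\|b_r*P_sb_1\|_2^2$ and
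\[
\mathcal K(T,a)=\sup_{t\le T}\int_0^tds\int\min\Big\{\frac{\hat\theta_{t-s}(w)\,q_s(w)}{a^2},\ \frac{uV_r}{a}\Big\}\,\nu(dw).
\]

\begin{theorem}[Linear approximation]\label{thm:lin}
Let $\phi_1,\dots,\phi_p$ be test functions and let $K\ge1$. There is a constant $C$, depending only on these and on $d$, with the following property. For all $\nu$, $\mu$, $a\in(0,1]$ and $t_1,\dots,t_p\le T<\infty$, if $\rho_0=\lambda$ and $\mathcal K(T,a)\le K$, then
\[
\Big|\E\exp\Big(\frac ia\sum_j\la\rho_{t_j}-\lambda,\phi_j\ra\Big)-\E\exp\Big(\frac ia\sum_j\la Y_{t_j},\phi_j\ra\Big)\Big|\le Ca^{1/(8d)} .
\]
\end{theorem}

The bound on $\mathcal K$ is automatic when $a^2=I_T(\varphi)$ is small (Lemma~\ref{lem:lower}). The minimum in its definition also allows smaller values of $a$, and hence limits of infinite variance.

\subsection{Fixed and power-law radii}\label{sec:power}

Let $\nu_\alpha(dr)=\1_{r\ge1}r^{-1-d-\alpha}dr$ for $0<\alpha<\infty$. We include the fixed radius case by setting $\nu_\alpha=\delta_R$ for $\alpha=\infty$. Let $\delta_N\to0$, and let $u_N\in(0,1]$ be arbitrary. Define $S_N=\log(1/\delta_N)$ and
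\[
c(\delta)=\delta^{\alpha\wedge2}\ \text{ if }\alpha\ne2,\qquad c(\delta)=\delta^2\log(1/\delta)\ \text{ if }\alpha=2 .
\]
Take the SLFV with impact $u_N$ and radii $r'=r$ governed by $\nu_\alpha$. Multiply distances by $\delta_N$ and speed up time by $1/(u_Nc(\delta_N))$. The resulting measure $\nu_N$ is the image of $(u_Nc(\delta_N)\delta_N^d)^{-1}\nu_\alpha$ under $r\mapsto(u_N,\delta_Nr,\delta_Nr)$. For $\alpha<\infty$, as a measure on radii,
\[
\nu_N(dr)=n_N\1_{r\ge\delta_N}\frac{dr}{r^{1+d+\alpha}},\qquad n_N=\frac{\delta_N^\alpha}{u_Nc(\delta_N)} .
\]
In these units the mutation rate is a constant $\mu>0$. We take $\rho_0^N=\lambda$ and study
\[
Z^N_t=a_N^{-1}(\rho^N_t-\lambda).
\]
The scalings of \cite{F} correspond to $u_N=u/N$, up to a constant change of time.

The symbol of $-\mathcal L_N$ converges to $D|\xi|^{\alpha\wedge2}$ for some $D>0$, and $D=\frac1{d+2}\int r^2V_r\,\nu_\alpha(dr)$ when $\alpha>2$. Let $\mathcal D=-D(-\Delta)^{(\alpha\wedge2)/2}$ and $\bar P_t=e^{t(\mathcal D-\mu)}$. The limits below solve
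\begin{equation}\label{eq:spde}
dZ_t=(\mathcal D-\mu)Z_t\,dt+dW_t,\qquad Z_0=0,
\end{equation}
where $W$ is a L\'evy noise with some exponent $\Psi$. By this we mean that $Z$ vanishes on functions of $x$ alone and that, for centred Schwartz functions,
\[
\E\exp\Big(i\sum_j\la Z_{t_j},\phi_j\ra\Big)=\exp\int_0^\infty\Psi\Big(\sum_{j:\,t_j\ge s}\bar P_{t_j-s}\phi_j\Big)ds .
\]
Convergence is in law in the Skorokhod space $D(\R_+,\mathcal S'(\R^d\times[0,1]))$.

\subsubsection{The case of local coalescence}

For $\alpha\ge d$, set
\[
\Lambda_N=\frac{u_N\delta_N^d}{c(\delta_N)}\int V_r^2\,\nu_\alpha(dr)\ \text{ if }\alpha>d,\qquad
\Lambda_N=\frac{u_N\delta_N^d}{c(\delta_N)}V_1^2S_N\ \text{ if }\alpha=d .
\]
Local relatedness reduces this intensity by a factor $\gamma_N$, given in the following table. (When $\alpha=d\ge3$, the factor instead removes events which are too rare to be seen.)
\[
\renewcommand{\arraystretch}{2}
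\begin{array}{c|c|c}
\gamma_N&\alpha>d&\alpha=d\\\hline
d=1&1&\dfrac{\tanh y_N}{y_N},\quad y_N=\dfrac{\sqrt{3u_N}\,S_N}{\pi}\\
d=2&\dfrac1{1+u_NS_N}&\dfrac{\mathrm I_1(2y_N)}{y_N\,\mathrm I_0(2y_N)},\quad y_N=\sqrt{u_NS_N}\\
d\ge3&\gamma(u_N)&\min\Big\{1,\ 1+\dfrac{\log n_N}{2dS_N}\Big\}
\end{array}
\]
Here $\mathrm I_0,\mathrm I_1$ are the modified Bessel functions of the first kind. The number $\gamma(u)$ is the probability that two lineages never merge in the unscaled model with impact $u$, when they start uniformly in a ball whose radius has law proportional to $V_r^2\nu_\alpha(dr)$. We will see that $(1+Cu)^{-1}\le\gamma(u)\le1$.

\begin{theorem}[White noise limit]\label{thm:local}
Let $d\le\alpha\le\infty$ and $a_N^2=\gamma_N\Lambda_N$. If $d=1$, assume that $a_N\to0$. Then $Z^N$ converges to the solution of \eqref{eq:spde} with $\Psi(\phi)=-\frac12\iint\phi^2\,dx\,dk$.
\end{theorem}

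For $d\ge2$ we always have $a_N\to0$, and the theorem imposes no condition on $u_N$.

\begin{remark}
For $d=2$, the fixed radius theorem of \cite{F} is stated with $\gamma_N$ replaced by $1$ and with no relation between $N$ and $\delta_N$. By Theorem~\ref{thm:local}, that statement holds if and only if $\log(1/\delta_N)=o(N)$. The same condition appears in \cite{CDE}. It is needed in \cite{F} at the step where vague convergence of $\rho^N$ is used to pass to the limit in products of averages over balls of radius $\delta_NR$.
\end{remark}

\subsubsection{The case of long range coalescence}

\begin{theorem}[Gaussian, Poissonian and stable limits]\label{thm:long}
Let $0<\alpha<d$. If $\alpha<2$, assume that $u_N\to0$. Then $Z^N$ converges to the solution of \eqref{eq:spde} with
\[
\Psi(\phi)=\int_0^\infty\frac{dr}{r^{1+d+\alpha}}\iint\Upsilon_r(x,k)\,dx\,dk
\]
in each of the following cases:
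\begin{enumerate}
\item[(a)] $n_N\to\infty$, with $a_N=u_N\sqrt{n_N}$ and $\Upsilon_r=-\frac12(V_r\,b_r*\phi)^2$;
\item[(b)] $n_N\to n_\infty\in(0,\infty)$, with $a_N=u_N$ and $\Upsilon_r=n_\infty f(V_r\,b_r*\phi)$;
\item[(c)] $n_N\to0$, with $a_N=u_Nn_N^{d/(d+\alpha)}$ and $\Upsilon_r=f(V_r\,\phi)$.
\end{enumerate}
\end{theorem}

For $\alpha<2$ only (a) occurs, and this is the heavy-tailed theorem of \cite{F}. For $2\le\alpha<d$ all three cases occur. A fixed impact gives (c), where $\Psi$ is homogeneous of degree $1+\alpha/d$.

In the cases left out by Theorems~\ref{thm:local} and~\ref{thm:long}, $\rho^N$ does not converge to $\lambda$ (Remark~\ref{rem:omitted}). Random limits of the SLFV with fixed impact are studied in \cite{BerEV}.

\subsection{The Wright-Mal\'ecot formula for any neighbourhood size}

\begin{theorem}[Wright-Mal\'ecot formula]\label{thm:WM}
In the setting of Theorem~\ref{thm:local}, with $\alpha>d$, we have for every $t\in(0,\infty]$
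\[
I^N_t(\varphi)\sim\gamma_N\Lambda_N\int_0^t\|\bar P_s\varphi\|_2^2\,ds .
\]
In particular, for $d=2$ and any sequence $u_N\in(0,1]$,
\[
I^N_\infty(\varphi)\sim\iint\frac{K_0\big(\sqrt{\mu/D}\,|x-x'|\big)}{u_N^{-1}+\log(1/\delta_N)}\,\varphi(x)\varphi(x')\,dx\,dx' .
\]
\end{theorem}

This is the formula of the introduction, to leading order, with $\mathcal N=1/u_N$ and $\sigma^2=2D$. It holds at equilibrium for each $N$, whereas \cite{F} lets $N\to\infty$ before $t\to\infty$. Two different sampling densities are handled by polarisation. The constant $\kappa$ is of lower order and is not identified here. We also do not treat the general mutation semigroups considered in \cite{F}.

\section{Proof of the central limit theorem}\label{sec:proof}

\subsection{Outline of the proof}

Fix $a\in(0,1]$, times $t_1,\dots,t_p\le T<\infty$ and test functions $\phi_1,\dots,\phi_p$. In this section, constants $C$ depend only on $d$, $K$ and the test functions.

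Let $\tilde\Pi$ be the compensated marked Poisson measure. A point $(s,z,w)$ with parental type $k_0$ changes $\la\rho,\phi\ra$ by
\[
\Delta_s(\phi)=u\int_{B(z,r)}\Big(\phi(x,k_0)-\int\phi(x,k)\rho_{s-}(x,dk)\Big)dx .
\]
For centred $\phi$, the drift of $\la\rho,\phi\ra$ is $\la\rho,(\mathcal L-\mu)\phi\ra$. Since $\mathcal L$ is bounded, variation of constants gives
\begin{equation}\label{eq:mild}
\la\rho_t-\E\rho_t,\phi\ra=\int_{(0,t]}\Delta_s(P_{t-s}\phi)\,d\tilde\Pi .
\end{equation}
Set $\phi_s=\sum_{j:\,t_j\ge s}P_{t_j-s}\phi_j$ and $J=\Delta_s(\phi_s)/a$. Then
\[
X:=\frac1a\sum_j\la\rho_{t_j}-\E\rho_{t_j},\phi_j\ra=\int_{(0,T]}J\,d\tilde\Pi .
\]
Let $F_s(\rho)$ be the integral of $f(J)$ over $z$, $w$ and the marks when $\rho_{s-}=\rho$. Put $A_t=\int_0^tF_s(\rho_s)ds$ and $A=A_T$. These are bounded random variables, by \eqref{eq:exist}.

For fixed $(s,z,w)$, expectations include the average over the marks. We abbreviate
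\[
\av U=\int_0^Tds\int\nu(dw)\int dz\ \E[U],
\]
so that $\E A=\av{f(J)}$ and $\Var X=\av{J^2}$. The main estimate is the following.

\begin{proposition}\label{prop:main}
If $\mathcal K(T,a)\le K$, then for every initial state
\[
|\E e^{iX}-e^{\E A}|\le4\,\E|A-\E A|\le Ca .
\]
\end{proposition}

After some moment bounds, we prove this in Subsection~\ref{sec:conc}. Theorems~\ref{thm:lin} and~\ref{thm:LF} then follow from two ways of evaluating $\E A$. Subsection~\ref{sec:tight} gives the tightness criterion needed for the functional limits.

We dominate $\phi_s$ as follows. Let $\beta_*(x)$ be the supremum of $\sum_j(|\phi_j|+|\nabla\phi_j|)(y,k)$ over $|y-x|\le3$ and $k\in[0,1]$. It is integrable. Set
\[
\Phi_s=\sum_{j:\,t_j\ge s}P_{t_j-s}b_1*\beta_*,\qquad M=\frac ua\int_{B(z,r)}\Phi_s(x)\,dx .
\]
Then $\Phi_s\le C$, $|J|\le2M$, and
\begin{equation}\label{eq:env}
|\phi_s(y,k)|+|\nabla\phi_s(y,k)|\le\Phi_s(x)\quad\text{whenever }|x-y|\le2 .
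\end{equation}
We often use the elementary inequalities
\begin{gather}
b_r\le2^d\,b_\ell*b_r\quad(\ell\le r),\qquad b_\ell*b_\ell\le2^d\ell^{-d}\,b_1*b_1\quad(\ell\le\tfrac12),\label{eq:balls}\\
|f(x)-f(x')|\le|x-x'|\min\{2,|x|+|x'|\}.\label{eq:f}
\end{gather}

\subsection{Moment bounds}

Suppose first that $\rho_0=\lambda$. By duality, $\E\la\rho_t,\phi\ra^2=\int_0^1I_t(\phi(\cdot,k))dk$ for centred $\phi$. Hence $I_t^{1/2}$ is a translation invariant Hilbert seminorm. On non-negative functions, it increases with the function and with $t$. By \eqref{eq:balls}, the Cauchy-Schwarz inequality and \eqref{eq:theta},
\begin{equation}\label{eq:I}
I_t(b_r)\le4^dI_t(b_\ell)\quad(\ell\le r),\qquad\P(0\sim_t1)\le I_t(b_r)^{1/2},\qquad|\theta_t(w)-1|\le2I_t(b_r)^{1/2}.
\end{equation}
Expanding the square and using duality for three lineages gives
\begin{equation}\label{eq:Delta2}
\E[\Delta_s(\phi)^2]=u^2V_r^2\,\E\Big[\vartheta_s\int_0^1\phi(z+\zeta_1,k)\phi(z+\zeta_2,k)\,dk\Big].
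\end{equation}
For bounded integrable $g\ge0$, let $R^g_s(y)=\int P_sg(x)P_sg(x+y)dx$. The It\^o isometry in \eqref{eq:mild} yields
\begin{equation}\label{eq:iso}
I_t(g)=\int_0^tds\int u^2V_r^2\,\E\big[R^g_s(\zeta_1-\zeta_2)\,\vartheta_{t-s}\big]\,\nu(dw).
\end{equation}
If $\mu>0$, this extends to $t=\infty$ by dominated convergence.

Now let $\rho_0$ be arbitrary. Let $\chi_t(w)$ equal $\P(\mathcal N_t)$ for small events and $1$ for large ones. It is non-increasing in $t$, and $\chi_t\le\hat\theta_t$. For $g\ge0$, set
\[
\Gamma_s(g)=u\int_{B(z,r)}g(x)\big(1-\rho_{s-}(x,\{k_0\})\big)dx .
\]
If $|\phi|\le g$, then $|\Delta_s(\phi)|\le2\Gamma_s(g)$. We write $|\beta|$ for the mass of a finite measure $\beta$.

\begin{lemma}\label{lem:moments}
\begin{enumerate}
\item[(a)] If $g=P_vb_1*\beta$, then
\[
\int\E[\Gamma_s(g)]\,dz\le|\beta|\,uV_r,\qquad\int\E[\Gamma_s(g)^2]\,dz\le4^d|\beta|^2\chi_s(w)q_v(w).
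\]
For $g=P_vb_\ell$ with $\ell\le\frac12$, the same bounds hold with $C\ell^{-d/2}$ in place of $|\beta|$.
\item[(b)] Let $U$ be predictable, and let $\Sigma=\int_0^tds\int\min\{\int\E|U|^2dz,\int\E|U|dz\}\,\nu(dw)$. Then
\[
\E\sup_{t'\le t}\Big|\int_{(0,t']}U\,d\tilde\Pi\Big|\le2\sqrt\Sigma+2\Sigma .
\]
\item[(c)] Assume that $\mathcal K(T,a)\le K$. Let $c\in\{\frac12,1\}$, and suppose that
$|U|\le\sum_{j:\,t_j\ge s}\Gamma_s(P_{c(t_j-s)}b_1*\beta_{j,s})$ for deterministic measures with $|\beta_{j,s}|\le1$. Then $\E|\int_{(0,T]}U\,d\tilde\Pi|\le Ca$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (a) follows from $\|g\|_1\le|\beta|$. Two samples of different types cannot be equivalent under $\sim_s$. Hence, with $R(y)=\int g(x)g(x+y)dx$,
\[
\int\E[\Gamma_s(g)^2]\,dz\le u^2V_r^2\,\E[R(\zeta_1-\zeta_2);\mathcal N_s]\le u^2V_r^2\min\big\{\|b_r*g\|_2^2,\ \P(\mathcal N_s)\|g\|_2^2\big\}.
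\]
For large events we use the first term. For small events we use the second term, together with $g\le2^db_r*g$, which follows from \eqref{eq:balls} since $r\le1$. For $g=P_vb_\ell$, we first insert $R\le2^d\ell^{-d}R_v^{b_1}$ in the middle expression.

For (b), split the set of pairs $(s,w)$ according to which term attains the minimum. Apply Doob's $L^2$ inequality on the first part, and bound the total variation on the second.

For (c), apply (b) to $U/a$. By (a) and $\chi_s\le\chi_{cs}$,
\[
\Sigma\le C\sum_j\int_0^{t_j}ds\int\min\{a^{-2}\chi_{cs}\,q_{c(t_j-s)},\ a^{-1}uV_r\}\,\nu(dw)\le C\mathcal K(T,a).\qedhere
\]
\end{proof}

\subsection{Concentration of the compensator}\label{sec:conc}

Let $H_s(\rho)=\int_s^T\E_\rho[F_v(\rho_{v-s})]\,dv$, where $\E_\rho$ refers to the process started from $\rho$. The key point is that $H_s$ is Lipschitz, uniformly over all models.

\begin{lemma}\label{lem:lip}
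Assume that $\mathcal K(T,a)\le K$. There are deterministic measures $\beta_{j,s}$ with $|\beta_{j,s}|\le C$ such that, for all states $\rho,\rho'$,
\[
|H_s(\rho)-H_s(\rho')|\le\int g_s(x)\,d_{TV}(\rho(x),\rho'(x))\,dx,\qquad g_s=\sum_{j:\,t_j\ge s}P_{(t_j-s)/2}\,b_1*\beta_{j,s}.
\]
\end{lemma}

\begin{proof}
Write $\mathsf d(x)=d_{TV}(\rho(x),\rho'(x))$. Consider the SLFV with type space $[0,1]^2$ in which a mutant has type $(k,k)$ with $k$ uniform. Start it from the maximal coupling of $\rho(x)$ and $\rho'(x)$, which gives mass $\mathsf d(x)$ to the complement of the diagonal. Its two marginals are SLFV processes started from $\rho$ and $\rho'$.

Fix $v\in[s,T]$ and $w$, and let $\tau=(v-s)/2$. At time $2\tau$, sample types $\mathbf k_i=(k_i,k_i')$ at $z+\zeta_i$, for $i=0,1,2$. Let $\mathcal G$ be generated by the coupled state at that time and by $\mathbf k_0$. The jump of the first marginal is
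\[
J=\frac{uV_r}a\,\E\big[\phi_v(z+\zeta_i,k_0)-\phi_v(z+\zeta_i,k_i)\mid\mathcal G\big]\qquad(i=1\text{ or }2),
\]
and the jump $J'$ of the second is given by the same formula with primes. We must bound $\int\E|f(J)-f(J')|\,dz$. With $\mathcal E=\{k_0\ne k_0'\}\cup\{k_1\ne k_1'\}$,
\begin{align*}
|J-J'|&\le\frac{4uV_r}a\,\E\big[\Phi_v(z+\zeta_1)\1_{\mathcal E}\1_{\mathbf k_1\ne\mathbf k_0}\mid\mathcal G\big],\\
|J|+|J'|&\le\frac{4uV_r}a\,\E\big[\Phi_v(z+\zeta_2)\1_{\mathbf k_2\ne\mathbf k_0}\mid\mathcal G\big].
\end{align*}
Samples $1$ and $2$ are independent given $\mathcal G$. By \eqref{eq:f} and duality, we therefore have
\begin{equation}\label{eq:three}
\E|f(J)-f(J')|\le B\,\E\big[\Phi_v(z+\zeta_1);\ \mathcal E\cap\mathcal A\big]
\end{equation}
for each of the following three choices of a number $B$ and an event $\mathcal A$ ($\Omega$ is the sure event):
\[
\Big(\frac{8uV_r}a,\ \Omega\Big),\qquad\Big(\frac{16u^2V_r^2}{a^2}\|b_r*\Phi_v\|_\infty,\ \Omega\Big),\qquad\Big(\frac{16u^2V_r^2}{a^2}\|\Phi_v\|_\infty,\ \mathcal N_\tau\Big).
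\]
For the last one we used $\{\mathbf k_1\ne\mathbf k_0,\ \mathbf k_2\ne\mathbf k_0\}\subset\mathcal N_{2\tau}\subset\mathcal N_\tau$.

Let $z+\xi^i$ be the position of lineage $i$ at backward time $\tau$. The event $k_i\ne k_i'$ requires that this lineage meets no mutation during the remaining time $\tau$, and that its ancestor has an off-diagonal type. Given the lineages up to time $\tau$, this has probability $P_\tau\mathsf d(z+\xi^i)$. The event $\mathcal A$ is determined at time $\tau$. By translation invariance and the symmetry of $P_\tau$,
\[
\int\E[\Phi_v(z+\zeta_1);\ \mathcal E\cap\mathcal A]\,dz\le\sum_{i=0,1}\int\mathsf d(x)\,\E\big[P_\tau\Phi_v(x-\xi^i+\zeta_1);\mathcal A\big]\,dx .
\]
Hence
\begin{equation}\label{eq:lipw}
\int\E|f(J)-f(J')|\,dz\le\int\mathsf d(x)\,(P_\tau\Phi_v*\beta'_{s,v,w})(x)\,dx,
\end{equation}
where the measure $\beta'_{s,v,w}$ has mass $2B\,\P(\mathcal A)$ and does not depend on $\rho,\rho'$.

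To bound this mass, note that \eqref{eq:balls} and the Cauchy-Schwarz inequality give, for every $t\ge0$,
\[
u^2V_r^2\,b_r*P_tb_1\le4^du^2V_r^2\,(b_r*P_{t/2}b_1)*(b_r*P_{t/2}b_1)\le4^dq_{t/2}(w).
\]
For small events we also have $\Phi_v\le2^db_r*\Phi_v$. Taking the best of the three choices in \eqref{eq:three},
\[
|\beta'_{s,v,w}|\le C\sum_{l:\,t_l\ge v}\min\big\{a^{-2}\chi_{(v-s)/2}(w)\,q_{(t_l-v)/2}(w),\ a^{-1}uV_r\big\}.
\]
The two time indices add up to $(t_l-s)/2$, so $\int_s^Tdv\int|\beta'_{s,v,w}|\,\nu(dw)\le C\mathcal K(T,a)$. Finally,
\[
P_\tau\Phi_v=\sum_{j:\,t_j\ge v}P_{(t_j-s)/2}\,b_1*P_{(t_j-v)/2}\,\beta_* .
\]
Integrating \eqref{eq:lipw} over $v$ and $w$ gives the result, with
$\beta_{j,s}=\int_s^{t_j}dv\int P_{(t_j-v)/2}\beta_**\beta'_{s,v,w}\,\nu(dw)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By the Clark-Ocone formula (Theorem~\ref{thm:CO}) and the Markov property,
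\[
A-\E A=\int_{(0,T]}U\,d\tilde\Pi,\qquad U=H_s(\rho^+)-H_s(\rho_{s-}),
\]
where $\rho^+$ is the result of applying the event to $\rho_{s-}$. Now
\[
d_{TV}(\rho^+(x),\rho_{s-}(x))=u\1_{B(z,r)}(x)\big(1-\rho_{s-}(x,\{k_0\})\big).
\]
So $|U|\le\Gamma_s(g_s)$ by Lemma~\ref{lem:lip}, and Lemma~\ref{lem:moments}(c) gives $\E|A-\E A|\le Ca$.

The other inequality follows from a classical stopping argument, as in \cite[Chapter VIII]{JS}. Let $X_t=\int_{(0,t]}J\,d\tilde\Pi$. By It\^o's formula, $\exp(iX_t-A_t)$ is a bounded martingale. The process $\operatorname{Re}(\E A-A_t)$ is continuous, non-decreasing and non-positive at $t=0$. Stop it when it reaches $1$, or at time $T$, and call this time $T'$. Then
\[
e^{\E A}=\E\exp(iX_{T'}+\E A-A_{T'}),
\]
and the integrand has modulus at most $e$. If $T'=T$, it differs from $e^{iX}$ by at most $e|A-\E A|$. Otherwise $|A-\E A|\ge1$, and it differs from $e^{iX}$ by at most $1+e$.
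\end{proof}

\subsection{Proof of the linear approximation}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $\tilde J=\frac ua\int_{B(z,r)}\phi_s(x,k_0)dx$. Since $\rho_0=\lambda$, the type $k_0$ is uniform and $\E\tilde J=0$. The characteristic function involving $Y$ in the statement is thus $e^{\tilde A}$, where
\begin{equation}\label{eq:tildeA}
\tilde A=\av{\theta_s(w)f(\tilde J)}.
\end{equation}
Both $\E A$ and $\tilde A$ have non-positive real parts. By Proposition~\ref{prop:main}, it suffices to bound $|\E A-\tilde A|$. The definition of $\mathcal K$ gives $\av{\hat\theta_s(M^2\wedge M)}\le C$. So it is enough to prove that
\begin{equation}\label{eq:pointwise}
|\E f(J)-\theta_s(w)\E f(\tilde J)|\le Ca^{1/(8d)}\,\hat\theta_s(w)\,(M^2\wedge M).
\end{equation}

\emph{Small events.} Here $M\le Ca^{1/2}$ and $r\le a^{3/(2d)}$. By \eqref{eq:env}, the function $(x,x')\mapsto\int\phi_s(x,k)\phi_s(x',k)dk$ is bounded on $B(z,r)^2$ by $\inf_{B(z,r)}\Phi_s^2$, and its oscillation is at most $Cr$ times this number. By \eqref{eq:Delta2},
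\[
\E J^2\le\theta_sM^2,\qquad|\E J^2-\theta_s\E\tilde J^2|\le Cr\,\theta_sM^2 .
\]
Since $|f(x)+x^2/2|\le|x|^3$, this gives \eqref{eq:pointwise}.

\emph{Large events.} Let $\ell=\frac12a^{3/(2d)}$, and let $\sigma_0:[0,1]\to\{-1,1\}$ have mean zero. Apply Lemma~\ref{lem:moments}(a) and (b) to \eqref{eq:mild} with $\phi=a^{-1}\ell^{d/2}b_\ell\otimes\sigma_0$, for which $\Sigma\le C\mathcal K(T,a)$. Since $|\la\rho_T,b_\ell\otimes\sigma_0\ra|\le1$, we obtain
\[
I_T(b_\ell)\le\E|\la\rho_T,b_\ell\otimes\sigma_0\ra|\le Ca\ell^{-d/2}\le Ca^{1/4}.
\]
We have $\tilde J-J=\frac ua\la\rho_{s-},\phi_s\1_{B(z,r)}\ra$. Also, $|\phi_s|\1_{B(z,r)}\le2^db_\ell*(\Phi_s\1_{B(z,r)})$ by \eqref{eq:env} and \eqref{eq:balls}. The seminorm property of $I_T^{1/2}$ and \eqref{eq:I} now give, for large events and $s\le T$,
\begin{equation}\label{eq:large}
\E(J-\tilde J)^2\le Ca^{1/4}M^2,\qquad|\theta_s(w)-1|\le Ca^{1/8}.
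\end{equation}
Together with \eqref{eq:f}, this proves \eqref{eq:pointwise}.
\end{proof}

\subsection{Proof of the Lindeberg-Feller theorem}

We first check that the probability of identity controls $\mathcal K$.

\begin{lemma}\label{lem:lower}
There are $a_0>0$ and $C$, depending only on $d$ and $K$, such that the following holds. If $a\le a_0$ and $I_T(b_1)\le Ka^2$, then for all $t\le T$,
\[
\hat\theta_t\le2\theta_t\qquad\text{and}\qquad\int_0^tds\int\hat\theta_{t-s}(w)\,q_s(w)\,\nu(dw)\le Ca^2 .
\]
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:iso} is non-negative, so we may treat small and large events separately.

If $r\le1$, then $P_sb_3(z+\zeta_i)\ge3^{-d}(b_r*P_sb_1)(z)$ for $i=1,2$. For $g=b_3$, the integrand in \eqref{eq:iso} is thus at least $9^{-d}\theta_{t-s}q_s$. As $I_t(b_3)\le4^dKa^2$, this deals with small events.

With $\ell=\frac12a^{3/(2d)}$, \eqref{eq:balls} gives $I_T(b_\ell)\le Ca^{1/2}$. By \eqref{eq:I}, if $a_0$ is small enough, every large event satisfies $\P(0\sim_T1)\le2^{-d-2}$. In particular $\theta_t\ge\frac12$ for these events. Take $R=R_s^{b_1}$. Then $b_r*R\le2^db_r*b_r*R\le2^d\|b_r*P_sb_1\|_2^2$. Since $\vartheta\ge1-\1_{0\sim1}-\1_{0\sim2}$,
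\[
\E[R(\zeta_1-\zeta_2)\vartheta_{t-s}]\ge\|b_r*P_sb_1\|_2^2-2\,\E\big[(b_r*R)(\zeta_1)\,h_T(\zeta_0-\zeta_1)\big]\ge\tfrac12\|b_r*P_sb_1\|_2^2 .
\]
So \eqref{eq:iso} with $g=b_1$ bounds the contribution of large events by $2Ka^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LF}]
Take $a=\sqrt{\varepsilon_N}$. Each of $\varphi$ and $b_1$ is bounded by a finite positive combination of translates of the other. Hence $I^N_{t_N}(b_1)\le Ca^2$. If $\varepsilon_N\to0$, then Lemma~\ref{lem:lower} applies for large $N$, and so do Proposition~\ref{prop:main} and, when $\rho_0=\lambda$, the bounds \eqref{eq:large}.

\emph{Sufficiency.} Assume (ii), and let the initial states be arbitrary. By Lemmas~\ref{lem:moments}(a) and~\ref{lem:lower}, $\Var X_N=\av{J^2}\le C$. Since $|f(x)+x^2/2|\le|x|^3\wedge x^2$ and $|J|\le2M$,
\[
\big|\E A+\tfrac12\Var X_N\big|\le4\eta\av{J^2}+16\av{(M-\eta)_+^2}.
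\]
For a fixed finite measure $\beta$, we have $M\le a^{-1}\sum_{j:\,t_j\ge s}m^N_{t_j-s}*\beta$, with convolution in $z$. By Jensen's inequality, $\av{(M-\eta)_+^2}\le C^2L_N(\eta/C)\to0$. Let $\eta\to0$ and apply Proposition~\ref{prop:main}. This proves the last assertion of the theorem. Applied to multiples of $\varphi\otimes\sigma$, it gives (i) when the $t_N$ are finite.

\emph{Necessity.} Assume (i), with finite $t_N$. The variable in (i) is bounded by $\|\sigma\|_\infty/a$, so $a\to0$. Take $p=1$, $t_1=T=t_N$ and $\phi_1=\varphi\otimes\sigma$. Proposition~\ref{prop:main} gives $\av{1-\cos J}\to\frac12$, while $\av{J^2}=1$. For each $\eta>0$, there is $c_\eta>0$ such that $x^2/2-1+\cos x\ge c_\eta(|x|-\eta)_+^2$ for all $x$. Hence $\av{(|J|-\eta)_+^2}\to0$.

On small events, $|\tilde J|\le Ca^{1/2}<\eta$ for large $N$. By \eqref{eq:large} and Lemma~\ref{lem:lower}, large events contribute at most $Ca^{1/4}$ to $\av{(J-\tilde J)^2}$. It follows that $\av{(|\tilde J|-\eta)_+^2}\to0$. Here $\tilde J=\sigma(k_0)m^N_{t_N-s}/a$, and $|\sigma|\ge1$ on a set of positive measure. Thus $L_N(2\eta)\to0$.

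\emph{Infinite times.} Suppose that $t_N=\infty$, and let $L_{N,t}$ be the Lindeberg ratio at a finite time $t$. As $t\to\infty$, the normalised variable converges in law and $I^N_t(\varphi)\uparrow\varepsilon_N$. Moreover $\liminf_tL_{N,t}(\eta)\ge L_N(\eta)$, and $L_{N,t}(\eta)\le4L_N(\eta/2)$ as soon as $I^N_t(\varphi)\ge\varepsilon_N/4$. By a diagonal argument, we can replace the infinite times by large finite ones without changing the validity of (i) or of (ii).
\end{proof}

\subsection{Tightness}\label{sec:tight}

\begin{proposition}\label{prop:tight}
Fix $\mu$, let $a_N\to0$ and $\rho^N_0=\lambda$, and set
\[
\omega_N(t)=\int_0^tds\int\min\{a_N^{-2}\hat\theta_s\,q_0,\ a_N^{-1}uV_r\}\,\nu_N(dw).
\]
Assume that $\sup_N\int uV_r\,(1\wedge(r+r')^2)\,\nu_N(dw)<\infty$, and that $\limsup_N\omega_N(t)\le Ct$ for all $t$. Then $\mathcal K(T,a_N)$ is bounded for each $T$, and $Z^N=a_N^{-1}(\rho^N-\lambda)$ is tight in $D(\R_+,\mathcal S')$.
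\end{proposition}

\begin{proof}
Since $q_s\le q_0$, we have $\mathcal K(T,a_N)\le\omega_N(T)$. Let $\phi$ be a centred Schwartz function, $\phi'=(\mathcal L_N-\mu)\phi$ and $\phi''=(\mathcal L_N-\mu)\phi'$. By Taylor's formula and the symmetry of the jumps, $\|\phi'\|_*$ and $\|\phi''\|_*$ are bounded in $N$. We have
\begin{equation}\label{eq:semi}
\la Z^N_t,\phi\ra=\int_0^t\la Z^N_s,\phi'\ra\,ds+\frac1{a_N}\int_{(0,t]}\Delta_s(\phi)\,d\tilde\Pi .
\end{equation}
By \eqref{eq:mild} and Lemma~\ref{lem:moments}(c), $\E|\la Z^N_s,\phi''\ra|$ is bounded in $N$, locally uniformly in $s$. Now apply \eqref{eq:semi} to $\phi'$ and use Lemma~\ref{lem:moments}(a) and (b). This shows that $\E\sup_{s\le T+1}|\la Z^N_s,\phi'\ra|$ is bounded in $N$, and the same then holds for $\phi$.

Lemma~\ref{lem:moments} holds for every initial state. So, for a stopping time $T'\le T$ and $t\le1$, the strong Markov property and \eqref{eq:semi} give
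\[
\E|\la Z^N_{T'+t}-Z^N_{T'},\phi\ra|\le C_T\big(t+\sqrt{\omega_N(t)}+\omega_N(t)\big).
\]
We conclude with Theorem~\ref{thm:AM}.
\end{proof}

\section{Derivation of the limiting equations and of the Wright-Mal\'ecot formula}\label{sec:explicit}

We now work in the setting of Subsection~\ref{sec:power}, and often omit the index $N$. Constants may depend on $\alpha$, $R$ and $\mu$, but not on $N$. The symbol of $-\mathcal L_N$ is
\[
\psi_N(\xi)=\frac1{c(\delta)}\int V_r\big(1-\hat b_1(\delta r\xi)^2\big)\nu_\alpha(dr).
\]
We have $1-\hat b_1(\xi)^2\asymp1\wedge|\xi|^2$, and $1-\hat b_1(\xi)^2=|\xi|^2/(d+2)+O(|\xi|^4)$. It follows that
\begin{equation}\label{eq:psi}
\psi_N(\xi)\to D|\xi|^{\alpha\wedge2},\qquad\psi_N(\xi)\asymp c\big(\delta|\xi|\wedge\tfrac12\big)/c(\delta),
\end{equation}
and that the first assumption of Proposition~\ref{prop:tight} holds. By Plancherel's theorem, $\phi_s$ converges in $L^2(dx\,dk)$ to $\bar\phi_s=\sum_{j:\,t_j\ge s}\bar P_{t_j-s}\phi_j$. Note also that $q_0\le Cu^2V_r(1\wedge r^d)$.

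By Theorem~\ref{thm:lin} and Proposition~\ref{prop:tight}, two things remain to be checked in each case: the bound on $\omega_N$, and the convergence of \eqref{eq:tildeA}, that is,
\begin{equation}\label{eq:goal}
\int_0^Tds\int\theta_s(r)\,\nu_N(dr)\iint f\Big(\frac{uV_r}a\,b_r*\phi_s\Big)dx\,dk\longrightarrow\int_0^T\Psi(\bar\phi_s)\,ds .
\end{equation}

\subsection{Long range coalescence}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
The assumptions give $u^2n\to0$, so $a\to0$ in all three cases.

In cases (a) and (b), $nu^2/a^2$ is bounded. Hence
\[
\omega_N(t)\le Ct\int_0^\infty(1\wedge r^d)\,r^{-1-\alpha}dr,
\]
and the integral is finite because $0<\alpha<d$. The same function of $r$ dominates the integrand in \eqref{eq:goal}. Each fixed radius is eventually large, so $\theta_s(r)\to1$ by \eqref{eq:large}. By \eqref{eq:f} we may replace $\phi_s$ by $\bar\phi_s$. Dominated convergence then gives \eqref{eq:goal}, using $nf(x/\sqrt n)\to-x^2/2$ in case (a).

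In case (c), let $\ell=n^{1/(d+\alpha)}\to0$ and substitute $r=\ell\varrho$. Then $uV_r/a=V_\varrho$, and $\nu_N(dr)$ becomes $\1_{\varrho\ge\delta/\ell}\,\varrho^{-1-d-\alpha}d\varrho$. Since $n\ge\delta^\alpha$, we have $\delta/\ell\to0$. Now
\[
\omega_N(t)\le Ct\int_0^\infty(\varrho^{2d}\wedge\varrho^d)\,\varrho^{-1-d-\alpha}d\varrho .
\]
This integral is finite, and it again provides the domination. For fixed $\varrho$ we have $r^d\ge a\varrho^d$, so the event is eventually large and $\theta_s(r)\to1$. Finally, $b_r*\phi_s\to\bar\phi_s$ in $L^2$. This gives \eqref{eq:goal}.
\end{proof}

\subsection{Local coalescence}

Assume the hypotheses of Theorem~\ref{thm:local}. Set $r_N=\infty$ if $\alpha>d$, $r_N=1$ if $\alpha=d\le2$, and $r_N=1\wedge n^{1/(2d)}$ if $\alpha=d\ge3$. Define
\[
\pi_N(dr)=a^{-2}u^2V_r^2\,\1_{r\le r_N}\,\nu_N(dr),\qquad\Theta_s=\int\theta_s(r)\,\pi_N(dr).
\]
When $\alpha=d$, we put $\Lambda'=\Lambda/S=V_1^2u^2n$. Then $u^2V_r^2\nu_N(dr)=\Lambda'\1_{r\ge\delta}\,dr/r$ and $a^2=\Lambda'\gamma S$.

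\begin{lemma}\label{lem:Theta}
For every $\mu>0$, we have $\Theta_\infty\to1$ as $N\to\infty$. Moreover,
\begin{equation}\label{eq:negl}
\int\Big(1\wedge\Big(r+\frac{uV_r}a\Big)\Big)\pi_N(dr)\to0,\qquad\int_{r>r_N}\min\Big\{\frac{q_0}{a^2},\frac{uV_r}a\Big\}\nu_N(dr)\to0,
\end{equation}
and $\int_{r>r_N}q_0\,\nu_N(dr)\le Ca^2$.
\end{lemma}

We prove this lemma in the next subsection.

\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:WM}]
Let $Q_N(s)$ be the integral against $\pi_N$ of the probability that lineages $0$ and $1$ have not merged by time $s$. It does not depend on $\mu$. Conditioning on the first mutation,
\begin{equation}\label{eq:laplace}
\Theta_s=e^{-2\mu s}Q_N(s)+\int_0^s2\mu e^{-2\mu v}Q_N(v)\,dv,\qquad\Theta_\infty=\int_0^\infty2\mu e^{-2\mu v}Q_N(v)\,dv .
\end{equation}
Lemma~\ref{lem:Theta} holds for all $\mu>0$. By the continuity theorem for Laplace transforms, $Q_N(s)ds\to ds$ vaguely on $[0,\infty)$. Hence $\int_0^t\Theta_s\,ds\to t$. Since $\Theta_s\ge\Theta_\infty\to1$, we get
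\begin{equation}\label{eq:L1}
\int_0^t|\Theta_s-1|\,ds\to0\qquad\text{for all }t<\infty .
\end{equation}

By \eqref{eq:iso} and Lemma~\ref{lem:Theta}, $I_\infty(b_1)\le Ca^2$. Lemma~\ref{lem:lower} then gives $\hat\theta\le2\theta$, and so $\omega_N(t)\le C\int_0^t\Theta_s\,ds+o(1)$. This is the required bound on $\omega_N$.

By \eqref{eq:negl}, the radii $r>r_N$ contribute $o(1)$ to \eqref{eq:goal}. For the others, Taylor's formula gives
\[
\iint f\Big(\frac{uV_r}a\,b_r*\phi_s\Big)dx\,dk=-\frac{u^2V_r^2}{2a^2}\Big[\iint\phi_s^2\,dx\,dk+O\Big(1\wedge\Big(r+\frac{uV_r}a\Big)\Big)\Big].
\]
So \eqref{eq:goal} follows from \eqref{eq:negl} and \eqref{eq:L1}, which proves Theorem~\ref{thm:local}.

For Theorem~\ref{thm:WM}, note that $|R_s^\varphi(y)-R_s^\varphi(0)|\le Ce^{-2\mu s}(1\wedge|y|)$. By \eqref{eq:iso} and \eqref{eq:negl},
\[
a^{-2}I_t(\varphi)=\int_0^t\Theta_{t-s}\|P_s\varphi\|_2^2\,ds+o(1)\longrightarrow\int_0^t\|\bar P_s\varphi\|_2^2\,ds .
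\]
When $d=2$, the inverse Fourier transform of $(2\mu+2D|\xi|^2)^{-1}$ is $K_0(\sqrt{\mu/D}\,|x|)/(4\pi D)$, and $\Lambda=4\pi Du$. This gives the second formula.
\end{proof}

\subsection{The effective rate of coalescence}

We prove Lemma~\ref{lem:Theta}. Let
\[
G_\ell(y)=\int_0^\infty R_s^{b_\ell}(y)\,ds=\frac1{(2\pi)^d}\int\frac{\hat b_1(\ell\xi)^2\cos(\xi\cdot y)}{2\mu+2\psi_N(\xi)}\,d\xi .
\]
Then $0\le G_\ell\le G_\ell(0)$, and \eqref{eq:iso} becomes
\begin{equation}\label{eq:closed}
1-\theta_\infty(\ell)=\int u^2V_r^2\,\E[G_\ell(\zeta_1-\zeta_2)\vartheta_\infty]\,\nu_N(dr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:Theta} for $\alpha>d$]
Let $\varpi$ be the probability measure proportional to $V_r^2\nu_\alpha(dr)$. It has a moment of some positive order. Set $\bar\theta=\int\theta_\infty(\delta r)\varpi(dr)=\gamma\Theta_\infty$ and $G=\int G_{\delta r}\,\varpi(dr)$. Averaging \eqref{eq:closed},
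\begin{equation}\label{eq:avg}
1-\bar\theta=\Lambda\int\E[G(\zeta_1-\zeta_2)\vartheta_\infty]\,\varpi(dr)\le\Lambda G(0)\,\bar\theta,
\end{equation}
where the expectation refers to events of radius $\delta r$. We must show that $\bar\theta\sim\gamma$.

If $d=1$, then $G(0)\le C$ by \eqref{eq:psi}, since $\alpha>1$. As $\Lambda=a^2\to0$, we get $\bar\theta\to1$.

If $d=2$, the change of variable $\xi\to\xi/\delta$ gives
\[
G(0)\sim\frac S{4\pi D},\qquad G(0)-G(y)\le C\log(2+|y|/\delta).
\]
By \eqref{eq:avg}, $\bar\theta\ge1/(CS)$. By the Cauchy-Schwarz inequality,
\[
\int\theta_\infty(\delta r)\log(2+2r)\,\varpi(dr)\le C\bar\theta^{1/2}\le C\bar\theta\sqrt S .
\]
Since $\Lambda=4\pi Du$, \eqref{eq:avg} reads $1-\bar\theta=uS\bar\theta\,(1+o(1))$. Thus $\bar\theta\sim\gamma$.

If $d\ge3$, then $G(0)\le C\delta^{2-d}$, even for $\mu=0$. In that case \eqref{eq:iso} still extends to $t=\infty$ by dominated convergence, and $\bar\theta=\gamma(u)$. So \eqref{eq:avg} gives $\gamma(u)\ge(1+Cu)^{-1}$.

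In all dimensions we now know that $\gamma\ge1/(CS)$. Hence $uV_{\delta r}/a\le C\delta^{d/2}r^d$. The first integral in \eqref{eq:negl} is therefore at most $CS$ times a positive power of $\delta$. The integrals over $r>r_N$ are zero.

It remains to treat $\Theta_\infty$ for $d\ge3$ and $\mu>0$. We have $1\le Q_N\le1/\gamma\le C$. By \eqref{eq:laplace}, it suffices to show that $\limsup_NQ_N(t)\le1$ for each $t>0$. Take $\mu=0$, fix $\ell>0$, and insert \eqref{eq:iso} in the inequality $I_t(b_\ell)\le I_\infty(b_\ell)$. Since $Q_N$ is non-increasing and $b_\ell*b_\ell$ is Lipschitz, \eqref{eq:negl} gives
\[
Q_N(t)\int_0^t\|P_sb_\ell\|_2^2\,ds\le\int_0^\infty\|P_sb_\ell\|_2^2\,ds+o(1).
\]
By Plancherel's theorem and $\psi_N(\xi)\ge C^{-1}(1\wedge|\xi|^2)$, both integrals converge to the corresponding integrals for the heat semigroup. By Brownian scaling, the ratio of these limits tends to $1$ as $\ell\to0$.
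\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Theta} for $\alpha=d\ge3$]
Here $\Lambda'\le C\delta^{d-2}$ and $n\ge\delta^{d-2}$, so $\gamma S=\log(r_N/\delta)\ge S/2$. By \eqref{eq:psi}, $\E[G_\ell(\zeta_1-\zeta_2)]\le C(\ell\vee r)^{2-d}$ for $\ell,r\ge\delta$. So \eqref{eq:closed} gives
\[
1-\theta_\infty(\delta e^x)\le C(1+x)e^{-(d-2)x}\qquad(x\ge0).
\]
In the variable $x$, the measure $\pi_N$ is the uniform probability on $[0,\gamma S]$. Hence $\Theta_\infty\to1$.

We have $ur_N^d/a\le u\sqrt n/a\le CS^{-1/2}$, so the first integral in \eqref{eq:negl} is $O(1/S)$. The second is at most $C\Lambda'/a^2\le C/S$ if $n\ge1$, and at most $Cnur_N^{-d}/a\le CS^{-1/2}$ if $n<1$. Finally, $\int_{r>r_N}q_0\,\nu_N(dr)\le C\Lambda'S\le Ca^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Theta} for $\alpha=d\le2$]
We have $\gamma\asymp(1+y_N)^{-1}$. If $d=1$, the assumption $a\to0$ is equivalent to $u\to0$; thus $\gamma S\to\infty$ and $u/a\le C$. If $d=2$, then $\gamma S\ge\sqrt S/C$ and $u/a\le C\sqrt S$. The first integral in \eqref{eq:negl} is at most $C\log(2+u/a)/(\gamma S)$, and $a^{-2}\int_{r>1}q_0\,\nu_N(dr)\le C/(\gamma S)$. Both tend to zero, so only $\Theta_\infty$ remains.

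Writing $\psi_N$ as a function of $|\xi|$, set for $\delta\le\varrho\le1$
\[
g(\varrho)=\frac1{(2\pi)^d}\int_{|\xi|\le1/\varrho}\frac{d\xi}{2\mu+2\psi_N(\xi)},\qquad\mathsf e(\varrho)=\frac{\varrho^{-d}}{\psi_N(1/\varrho)} .
\]
We claim that, for $\ell,r\in[\delta,1]$ and $\varrho=\ell\vee r$,
\begin{equation}\label{eq:kernel}
\E[G_\ell(\zeta_1-\zeta_2)\vartheta_\infty]=\theta_\infty(r)\big(g(\varrho)+O(\mathsf e(\varrho))\big).
\end{equation}
By \eqref{eq:psi}, $C^{-1}(v'/v)^{3d/4}\le\psi_N(v')/\psi_N(v)\le C(v'/v)^2$ for $0<v\le v'\le1/\delta$, and $\psi_N\asymp\psi_N(1/\delta)$ beyond $1/\delta$. The upper bound shows that, for $|y|\le2r$, the frequencies $|\xi|\le1/\varrho$ contribute $g(\varrho)+O(\mathsf e(\varrho))$ to $G_\ell(y)$. Call the remaining part $G'$. If $\ell\ge r$, then $|G'|\le C\|b_\ell\|_2^2/\psi_N(1/\ell)\le C\mathsf e(\varrho)$. If $\ell<r$, the lower bound and Plancherel's theorem give $\|G'\|_2\le Cr^{-d/2}/\psi_N(1/r)$, and so $b_r*|G'|\le C\mathsf e(\varrho)$. Since $\vartheta_\infty\le2\cdot\1_{0\not\sim_\infty1}$, integrating first over $\zeta_2$ proves \eqref{eq:kernel}.

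For $|\xi|\le1/\delta$, direct integration gives
\[
\psi_N(\xi)=\frac{2\pi}3|\xi|\big(1+O(\delta|\xi|)\big)\quad(d=1),\qquad\psi_N(\xi)=\frac{\pi|\xi|^2}{4S}\Big(\log\frac1{\delta|\xi|}+O(1)\Big)\quad(d=2),
\]
where we used $\int_0^\infty(x^2-\sin^2x)x^{-4}dx=\pi/3$. Also $\Lambda'=4u$ for $d=1$, and $\Lambda'=\pi^2u/S$ for $d=2$. With $\varrho=\delta e^x$, these expansions and \eqref{eq:psi} give $\Lambda'g(\varrho)=\mathsf g(x)+O(\mathsf r(x))$ and $\Lambda'\mathsf e(\varrho)\le C\mathsf r(x)$, where
\begin{align*}
\mathsf g(x)&=\frac{3u}{\pi^2}(S-x),&\mathsf r(x)&=u&&(d=1),\\
\mathsf g(x)&=u\log(S/x),&\mathsf r(x)&=u\log(1+1/x)&&(d=2).
\end{align*}
The radii $r>1$ contribute $O(\Lambda')$ to \eqref{eq:closed}, since $\E[G_\ell(\zeta_1-\zeta_2)]\le Cr^{-d}$. As $\mathsf r$ is non-increasing, the function $\theta(x)=\theta_\infty(\delta e^x)$ satisfies
\begin{equation}\label{eq:integral}
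1-\theta(x)=\int_0^S\big(\mathsf g(x\vee x')+O(\mathsf r(x))\big)\theta(x')\,dx'+O(\Lambda'),\qquad0<x\le S .
\end{equation}
Differentiating twice shows that the equation without error terms is solved by
\[
\theta^0(x)=\frac{\cosh(y_Nx/S)}{\cosh y_N}\quad(d=1),\qquad\theta^0(x)=\frac{\mathrm I_0(2\sqrt{ux})}{\mathrm I_0(2y_N)}\quad(d=2).
\]
In both cases $\int_0^S\theta^0=\gamma S$. Multiply \eqref{eq:integral} by $\theta^0$ and integrate. Since the kernel $\mathsf g(x\vee x')$ is symmetric,
\[
\int_0^S\theta^0-\int_0^S\theta=O\Big(\int_0^S\mathsf r\,\theta^0\Big)\int_0^S\theta+O(\Lambda')\int_0^S\theta^0 .
\]
Now $\Lambda'\to0$. For $d=1$, $\int\mathsf r\,\theta^0=a^2/4\to0$. For $d=2$, the function $\theta^0$ is increasing and $\theta^0(S/2)\le C/(uS)$. Splitting the integral at $S/2$ gives $\int\mathsf r\,\theta^0\le CS^{-1}\log S+2u\gamma\to0$. Therefore $\Theta_\infty=(\gamma S)^{-1}\int_0^S\theta\to1$.
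\end{proof}

\begin{remark}\label{rem:omitted}
The assumptions of Theorems~\ref{thm:local} and~\ref{thm:long} are necessary for the law of large numbers. Suppose that $I^N_t(\varphi)\to0$ for some $t\in(0,\infty)$. By Plancherel's theorem, $q_s\ge C^{-1}u^2V_r(1\wedge r^d)$ for $s\le t$. Lemma~\ref{lem:lower}, applied with $a^2=I_t^N(\varphi)$, gives $\int_{r\le1}u^2V_r^2\theta_\infty\,\nu_N(dr)\to0$ and, if $\alpha<\infty$, $u^2n\to0$. For $\alpha<2$, the latter says that $u_N\to0$. For $d=1<\alpha$, the two together give $\Lambda\bar\theta\to0$. Then \eqref{eq:avg} forces $\bar\theta\to1$, and so $\Lambda_N\to0$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Al} D. Aldous. Stopping times and tightness. \emph{Ann. Probab.} 6 (1978), 335--340.
\bibitem{BDE} N. H. Barton, F. Depaulis and A. M. Etheridge. Neutral evolution in spatially continuous populations. \emph{Theor. Popul. Biol.} 61 (2002), 31--48.
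\bibitem{BEV} N. H. Barton, A. M. Etheridge and A. V\'eber. A new model for evolution in a spatial continuum. \emph{Electron. J. Probab.} 15 (2010), 162--216.
\bibitem{BerEV} N. Berestycki, A. M. Etheridge and A. V\'eber. Large scale behaviour of the spatial $\Lambda$-Fleming-Viot process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 374--401.
\bibitem{BG} M. Bramson and D. Griffeath. Renormalizing the 3-dimensional voter model. \emph{Ann. Probab.} 7 (1979), 418--432.
\bibitem{CDE} J. A. Chetwynd-Diggle and A. M. Etheridge. SuperBrownian motion and the spatial Lambda-Fleming-Viot process. \emph{Electron. J. Probab.} 23 (2018). arXiv:1705.10250.
\bibitem{CDP} J. T. Cox, R. Durrett and E. A. Perkins. Rescaled voter models converge to super-Brownian motion. \emph{Ann. Probab.} 28 (2000), 185--234.
\bibitem{CP} J. T. Cox and E. A. Perkins. Rescaling the spatial Lambda-Fleming-Viot process and convergence to super-Brownian motion. \emph{Electron. J. Probab.} 25 (2020). arXiv:1909.03277.
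\bibitem{F} R. Forien. Stochastic partial differential equations describing neutral genetic diversity under short range and long range dispersal. \emph{Electron. J. Probab.} 27 (2022), 1--41. arXiv:1907.07930.
\bibitem{FP} R. Forien and S. Penington. A central limit theorem for the spatial $\Lambda$-Fleming-Viot process with selection. \emph{Electron. J. Probab.} 22 (2017). arXiv:1512.06163.
\bibitem{FW} R. Forien and B. Wiederhold. Central limit theorems describing isolation by distance under various forms of power-law dispersal. arXiv:2211.16286, version of January 2025.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, second edition. Springer, 2003.
\bibitem{KLNS} I. Kaj, L. Leskel\"a, I. Norros and V. Schmidt. Scaling limits for random fields with long-range dependence. \emph{Ann. Probab.} 35 (2007), 528--550.
\bibitem{LP} G. Last and M. D. Penrose. Martingale representation for Poisson processes with applications to minimal variance hedging. \emph{Stochastic Process. Appl.} 121 (2011), 1588--1606.
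\bibitem{Mit} I. Mitoma. Tightness of probabilities on $C([0,1];\mathcal S')$ and $D([0,1];\mathcal S')$. \emph{Ann. Probab.} 11 (1983), 989--999.
\bibitem{PS} E. Presutti and H. Spohn. Hydrodynamics of the voter model. \emph{Ann. Probab.} 11 (1983), 867--875.
\bibitem{SW} T. B. Smith and D. B. Weissman. Isolation by distance in populations with power-law dispersal. \emph{G3} 13 (2023).
\bibitem{VW} A. V\'eber and A. Wakolbinger. The spatial Lambda-Fleming-Viot process: an event-based construction and a lookdown representation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015), 570--598.
\bibitem{Z} I. Z\"ahle. Renormalization of the voter model in equilibrium. \emph{Ann. Probab.} 29 (2001), 1262--1302.
\end{thebibliography}

\appendix

\section{The Clark-Ocone formula}

\begin{theorem}[\cite{LP}]\label{thm:CO}
Let $\Pi$ be a Poisson measure on $\R_+\times\mathbb X$ whose intensity is the product of Lebesgue measure and a $\sigma$-finite measure on a Borel space $\mathbb X$. Let $(\mathcal F_s)$ be its filtration, and let $A=A(\Pi)$ be square integrable. Then
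\[
A-\E A=\int\E\big[A(\Pi+\delta_{(s,x)})-A(\Pi)\mid\mathcal F_{s-}\big]\,\tilde\Pi(ds\,dx),
\]
where the integrand is taken in its predictable version.
\end{theorem}

\section{The criteria of Aldous and Mitoma}

Here $\mathcal S$ is the space of smooth functions on $\R^d\times[0,1]$ all of whose derivatives decrease rapidly.

\begin{theorem}[\cite{Al,Mit}]\label{thm:AM}
Let $Z^N$ be c\`adl\`ag $\mathcal S'$-valued processes. Suppose that, for all $\phi\in\mathcal S$ and $T>0$:
\begin{enumerate}
\item[(i)] the variables $\sup_{t\le T}|\la Z^N_t,\phi\ra|$ are tight;
\item[(ii)] $\la Z^N_{T_N+s_N}-Z^N_{T_N},\phi\ra\to0$ in probability, for all stopping times $T_N\le T$ and all non-negative numbers $s_N\to0$.
\end{enumerate}
Then $(Z^N)$ is tight in $D(\R_+,\mathcal S')$. If moreover all vectors $(\la Z^N_{t_j},\phi_j\ra)_{j\le p}$ converge in law, then $Z^N$ converges in law in this space to a process whose finite-dimensional distributions are these limits.
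\end{theorem}

\end{document}
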